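# A short proof of the Zhou–Wu central limit theorem for quantile curves of nonstationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Wu (2009, Theorem 1) gave a linear representation and a central limit theorem for the local linear quantile estimator of a locally stationary time series. We derive both from two short lemmas, and the only central limit theorem we use is the one for bounded independent summands. The proof needs no expansion of the objective function, no convexity lemma, no martingale approximation theorem and no limit theorem for dependent variables. We also show that the linear representation, as originally printed, lacks a necessary bandwidth condition, and we give a version that holds for every bandwidth.

## 1. The theorem

Let $\varepsilon_i$, $i\in\mathbb Z$, be i.i.d., and let $\Upsilon_i=(\dots,\varepsilon_{i-1},\varepsilon_i)$. For a measurable $G$, put $\zeta_i(s)=G(s,\Upsilon_i)$, $s\in[0,1]$. We observe $X_i=\zeta_i(i/n)$, $1\le i\le n$.

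Fix $\alpha,t\in(0,1)$. Let $F(s,\cdot)$ be the distribution function of $\zeta_0(s)$, let $Q(s)$ be its $\alpha$-quantile, and put $q=Q(t)$. Write $\|\cdot\|$ for the $L^2$ norm and $P_j=E(\cdot\mid\Upsilon_j)-E(\cdot\mid\Upsilon_{j-1})$. Let $\Upsilon_k^*$ be $\Upsilon_k$ with $\varepsilon_0$ replaced by an independent copy. Define
$$F(s,x,\Upsilon_k)=\mathbb P(\zeta_{k+1}(s)\le x\mid\Upsilon_k),\qquad \delta(k)=\sup_{s,x}\|F(s,x,\Upsilon_k)-F(s,x,\Upsilon_k^*)\|.$$

The kernel $K$ is a symmetric probability density, supported on $[-1,1]$ and $C^1$ there. Put $\mu=\int u^2K(u)\,du$ and $\phi=\int K^2$. For a bandwidth $b=b_n$, put
$$N=nb,\quad r=N^{-1/2}+b^2,\quad u_i=\frac{i/n-t}{b},\quad K_i=K(u_i),\quad \ell_i=q+Q'(t)(i/n-t).$$
Sums and maxima over $i$ run over $I=\{i:|u_i|\le1\}$. This set has $O(N)$ elements and lies in $\{1,\dots,n\}$ for large $n$.

Let $\psi(x)=\alpha-1\{x\le0\}$ and $\rho(x)=x\psi(x)$. The estimator $(\hat Q,\hat Q')$ is any measurable minimiser over $(\beta_0,\beta_1)$ of
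$$\sum_iK_i\,\rho\big(X_i-\beta_0-\beta_1(i/n-t)\big).$$
Put $T=\sum_iK_i\psi(X_i-\ell_i)$. The hypotheses are as follows.

**(H)** $b\to0$ and $N\to\infty$; $Q\in C^2[0,1]$; $\zeta_0(s)$ has a density $f(s,x)$, jointly continuous in $(s,x)$; $f_0:=f(t,q)>0$; and $\sum_{k\ge0}\delta(k)<\infty$.

**(C)** $\zeta_0(s)\to\zeta_0(t)$ in probability as $s\to t$.

**Theorem 1.** *Assume (H).*

*(a) We have $\hat Q-q=O_P(r)$ and*
$$Nf_0(\hat Q-q)-T=o_P(\sqrt N+Nb^2).\tag{1}$$
*In particular, if $nb^5=O(1)$, then*
$$(N+O(1))f_0(\hat Q-q)-T=o_P(\sqrt N).\tag{2}$$

*(b) If $nb^5=O(1)$ and (C) holds, then*
$$\sqrt N\Big(\hat Q-q-\tfrac12b^2\mu Q''(t)\Big)\Rightarrow\mathcal N\Big(0,\frac{\phi\sigma^2}{f_0^2}\Big),\qquad \sigma=\Big\|\sum_{k\ge0}P_0\,1\{\zeta_k(t)\le q\}\Big\|.\tag{3}$$

Formulas (2) and (3) are the two conclusions of Theorem 1 of Zhou and Wu [1], numbered (6) and (8) there. For (3) they assume that $\sigma>0$ and that $s\mapsto\zeta_0(s)$ is Lipschitz in some $L^\nu$, $\nu>0$. The latter implies (C) by Markov's inequality.

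They state (2) without the condition $nb^5=O(1)$. **In that generality (2) is false.** Proposition 2 gives a counterexample for every bandwidth sequence with $nb^5$ unbounded. Thus Theorem 1 proves (2) for exactly the bandwidths for which it is true. Proposition 3 shows that for the other bandwidths (2) is off only by a deterministic term.

## 2. Previous proofs and what is new

The proof in [1] runs through four lemmas and two propositions. It imports Pollard's convexity lemma [2], an argmin argument whose details are omitted, Wu's martingale approximation [3], and the Hoeffding–Robbins theorem for $m$-dependent variables [4]. I know of no later simplification.

The shortest alternative I can assemble from the literature combines Knight's identity [5], the argmin theorem of Hjort and Pollard [6], and a weighted central limit theorem under Hannan's condition [7, 8]. This moves the same steps into citations, since [6] rests on the convexity lemma and [8] rests on an $m$-dependent limit theorem. The local limit theorems of Dahlhaus, Richter and Wu [9] and of Heinrichs [10] do not apply directly. The first assumes summands that are almost surely continuous in rescaled time, which indicators generally are not. The second assumes geometric decay of dependence.

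The proof below removes these steps.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Linearise the estimator | Quadratic expansion of the objective, uniformity by convexity, argmin argument | One subgradient inequality, tested on a fixed finite set |
| Find the variance | Martingale approximation and summation by parts | One exact identity |
| Prove normality | $m$-dependent approximation and limit theorem, with a double limit | Conditioning on disjoint blocks, which gives independent summands |

It also needs no preliminary consistency proof and no treatment of ties. Beyond elementary probability, it uses three textbook results:

- $L^2$ martingale convergence, forward and backward;
- Kolmogorov's zero–one law;
- Lindeberg's theorem in this form: if independent centred summands are bounded by a constant tending to $0$, and their total variance tends to $v\ge0$, then their sum converges in law to $\mathcal N(0,v)$.

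**Credit.** Lemma 1 isolates the projection argument of Hannan [7] and Wu [11], in the form used repeatedly in [1]. The bound (4) and the commutation of conditional expectations also appear in [1]. They are proved again here. Lemma 2 is a finite version of Minty's device [12] of testing a solution against a monotone map at other points. Monotonicity of estimating functions has long been used in statistics, for example in [13, 14], and blocking goes back to Bernstein. What is new is the resulting proof, its weaker hypotheses, and the sharp correction in Section 5. The other theorems of [1] are not treated.

## 3. Two lemmas

Put $d_0=1$ and $d_k=\delta(k-1)$ for $k\ge1$, so that $\sum_kd_k<\infty$. For all $s,x,i$ and $k\ge0$,
$$\|P_{i-k}\,\psi(\zeta_i(s)-x)\|\le d_k.\tag{4}$$
For $k=0$ this holds because $|\psi|\le1$. For $k\ge1$, take $i=k$ by stationarity and apply Jensen's inequality to
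$$P_0\,1\{\zeta_k(s)\le x\}=P_0F(s,x,\Upsilon_{k-1})=E\big[F(s,x,\Upsilon_{k-1})-F(s,x,\Upsilon^*_{k-1})\mid\Upsilon_0\big].$$

In both lemmas the objects depend on $n$, and limits are taken as $n\to\infty$.

**Lemma 1.** *For $i\in I$, let $c_i$ be uniformly bounded constants. Let $\xi_i\in L^2$ be $\Upsilon_i$-measurable, with $\|P_{i-k}\xi_i\|\le2d_k$ for all $k\ge0$. Then*
$$Z=N^{-1/2}\sum_ic_i(\xi_i-E\xi_i)$$
*is bounded in $L^2$. If moreover $v^2:=N^{-1}\sum_i\|\xi_i\|^2\to0$, then $\|Z\|\to0$.*

*Proof.* By backward martingale convergence and the zero–one law, $\xi_i-E\xi_i=\sum_{k\ge0}P_{i-k}\xi_i$ in $L^2$. For fixed $k$, the variables $P_{i-k}\xi_i$, $i\in I$, are orthogonal, with norms at most $\min(2d_k,\|\xi_i\|)$. Hence
$$\|Z\|\le\sum_{k\ge0}\Big(N^{-1}\sum_ic_i^2\|P_{i-k}\xi_i\|^2\Big)^{1/2}\le C\sum_{k\ge0}\min(d_k,v).$$
The right side is bounded, and it tends to $0$ with $v$ by dominated convergence. ∎

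**Lemma 2.** *Let $\hat\theta$ and $S(\theta)$, $\theta\in\mathbb R^2$, be random vectors in $\mathbb R^2$, and put $W=S(0)$. Suppose that*

1. *$(\hat\theta-\theta)\cdot S(\theta)\ge0$ for every $\theta$;*
2. *$S(\theta)-W+\theta\to0$ in probability for each fixed $\theta$;*
3. *$W=O_P(1)$.*

*Then $\hat\theta-W\to0$ in probability.*

*Proof.* Fix $\tau,M>0$. Choose a finite set $\Gamma$ that comes within $\tau$ of every point of the disc $\{|\theta|\le M+3\tau\}$. We show that $D:=|\hat\theta-W|\le8\tau$ on the event
$$|W|\le M,\qquad\max_{\theta\in\Gamma}|S(\theta)-W+\theta|\le\tau.$$
We may assume $D>3\tau$. Move a distance $3\tau$ from $W$ towards $\hat\theta$, and take $\theta\in\Gamma$ within $\tau$ of the point reached. Then $a:=|\hat\theta-\theta|\le D-2\tau$ and $|\theta-W|\le4\tau$. By condition 1,
$$(\hat\theta-\theta)\cdot(\theta-W)\le(\hat\theta-\theta)\cdot(S(\theta)-W+\theta)\le a\tau.$$
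Therefore
$$D^2=|(\hat\theta-\theta)+(\theta-W)|^2\le a(a+2\tau)+16\tau^2\le(D-2\tau)D+16\tau^2,$$
which gives $D\le8\tau$.

Since $\Gamma$ is finite, condition 2 now yields $\limsup_n\mathbb P(D>8\tau)\le\limsup_n\mathbb P(|W|>M)$. Let $M\to\infty$ and use condition 3. ∎

## 4. Proof of Theorem 1

### Part (a)

Put $z_i=(1,u_i/\sqrt\mu)$. By Riemann sums and the symmetry of $K$,
$$N^{-1}\sum_iK_iz_iz_i^\top\to\mathrm{Id}.\tag{5}$$
The vector $\hat\theta=r^{-1}\big(\hat Q-q,\ b\sqrt\mu\,(\hat Q'-Q'(t))\big)$ minimises
$$L(\theta)=\sum_iK_i\,\rho(X_i-\ell_i-r\theta\cdot z_i).$$
Define
$$\psi_i(\theta)=\psi(X_i-\ell_i-r\theta\cdot z_i),\qquad S(\theta)=\frac1{Nf_0r}\sum_iK_iz_i\psi_i(\theta),\qquad W=S(0).$$
We check the three conditions of Lemma 2.

*Condition 1.* Since $\rho(y)=\max(\alpha y,(\alpha-1)y)\ge y\psi(x)$, we have $\rho(y)-\rho(x)\ge(y-x)\psi(x)$ for all $x,y$. Summing gives
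$$L(\theta')-L(\theta)\ge-Nf_0r^2\,(\theta'-\theta)\cdot S(\theta).\tag{6}$$
For $\theta'=\hat\theta$ the left side is at most $0$, which proves the condition.

*Condition 2.* Suppose that constants $x_i,y_i$ tend to $q$ uniformly in $i\in I$. By the mean value theorem and the continuity of $f$,
$$F(i/n,y_i)-F(i/n,x_i)=(f_0+o(1))(y_i-x_i)\quad\text{uniformly in }i\in I.\tag{7}$$
Fix $\theta$ and put $\xi_i=\psi_i(\theta)-\psi_i(0)$. By (7), $E\xi_i=-(f_0+o(1))\,r\theta\cdot z_i$. So (5) gives $E[S(\theta)-W]\to-\theta$.

Each $\xi_i$ is an indicator times a nonrandom sign, so $\|\xi_i\|^2=|E\xi_i|=O(r)\to0$. Also $Nr\ge\sqrt N$. By (4) and Lemma 1, each coordinate of $S(\theta)-W$ has variance tending to $0$.

*Condition 3.* We have $\alpha=F(i/n,Q(i/n))$. So (7) and Taylor's formula give, uniformly in $i\in I$,
$$E\psi_i(0)=(f_0+o(1))\big(Q(i/n)-\ell_i\big)=\tfrac12f_0Q''(t)\,b^2u_i^2+o(b^2).\tag{8}$$
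Hence $EW=O(b^2/r)=O(1)$. By Lemma 1, $W-EW$ is bounded in $L^2$.

Lemma 2 now gives $\hat\theta=W+o_P(1)=O_P(1)$. The first coordinate, multiplied by $Nf_0r$, is (1). If $nb^5=O(1)$, then $Nb^2=O(\sqrt N)$. This gives (2), where the $O(1)$ is harmless because $\hat Q-q=o_P(1)$. ∎

### Part (b)

By (8), $ET=\frac12Nf_0b^2\mu Q''(t)+o(Nb^2)$. In view of (1) and $Nb^2=O(\sqrt N)$, it remains to prove
$$N^{-1/2}(T-ET)\Rightarrow\mathcal N(0,\phi\sigma^2).\tag{9}$$

*Freeze time.* The sequence $e_i=\psi(\zeta_i(t)-q)$ is stationary and centred. Put $Y=N^{-1/2}\sum_iK_ie_i$. If $\psi_i(0)\ne e_i$, then
$$|\zeta_i(t)-q|\le|\zeta_i(i/n)-\zeta_i(t)|+|\ell_i-q|.$$
So for any $\tau>0$ and all large $n$,
$$\max_i\|\psi_i(0)-e_i\|^2\le\mathbb P(|\zeta_0(t)-q|\le2\tau)+\sup_{|s-t|\le b}\mathbb P(|\zeta_0(s)-\zeta_0(t)|>\tau).$$
The last term tends to $0$ by (C). The first term on the right is small for small $\tau$, since $\zeta_0(t)$ has a density. Hence the left side tends to $0$, and Lemma 1 gives $\|N^{-1/2}(T-ET)-Y\|\to0$.

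*Compute the variance.* Put $p_k=P_0e_k$. Then $\sum_k\|p_k\|<\infty$ by (4), and $\sigma=\|\sum_kp_k\|$. By orthogonality and stationarity,
$$\|Y\|^2=\sum_{j\in\mathbb Z}\|P_jY\|^2=\frac1N\sum_{j\in\mathbb Z}\Big\|\sum_{k\ge0}K_{j+k}\,p_k\Big\|^2=\sum_{k,l\ge0}E(p_kp_l)\,\frac1N\sum_{j\in\mathbb Z}K_{j+k}K_{j+l}.$$
The last factor is bounded uniformly in $n,k,l$. For fixed $k,l$ it tends to $\phi$, by Riemann sums and the uniform continuity of $K$ on $[-1,1]$. By dominated convergence, $\|Y\|^2\to\phi\sigma^2$.

*Condition on blocks.* For $A\subset\mathbb Z$, let $E_A$ denote conditional expectation given $(\varepsilon_j)_{j\in A}$. By Fubini's theorem $E_AE_B=E_{A\cap B}$, so every $E_A$ commutes with every $P_j$.

Cut $\mathbb Z$ into consecutive blocks of length $m=\lceil N^{1/4}\rceil$. Put $\eta_i=E_Be_i$, where $B$ is the block containing $i$. Then $\eta_i$ is centred and $\Upsilon_i$-measurable, $|\eta_i|\le1$, and
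$$\|P_{i-k}\eta_i\|=\|E_BP_{i-k}e_i\|\le d_k.$$
If $i$ has $k$ predecessors in its block, then
$$\|e_i-\eta_i\|=a_k:=\|e_0-E(e_0\mid\varepsilon_{-k},\dots,\varepsilon_0)\|,$$
and $a_k\to0$ by martingale convergence. Since $I$ meets $O(N/m)$ blocks,
$$\frac1N\sum_i\|e_i-\eta_i\|^2\le\frac Cm\sum_{k<m}a_k^2\to0.$$
By Lemma 1, $Y'=N^{-1/2}\sum_iK_i\eta_i$ satisfies $\|Y-Y'\|\to0$.

Grouped by blocks, $Y'$ is a sum of independent centred variables, each bounded by $Cm/\sqrt N\to0$. Its variance tends to $\phi\sigma^2$. Lindeberg's theorem gives $Y'\Rightarrow\mathcal N(0,\phi\sigma^2)$, which proves (9). ∎

## 5. Large bandwidths

The proof of Theorem 1 is complete. This section shows that the bandwidth condition in (2) cannot be relaxed, and describes what holds without it.

The gap in [1] is in its Proposition 5. The convexity lemma gives control only on bounded sets, so that argument needs $T/\sqrt N=O_P(1)$. By (8), however, $ET/\sqrt N$ has order $\sqrt{nb^5}$ when $Q''(t)\neq0$.

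**Proposition 2.** *Fix $\alpha$ and $K$, and let $t=1/2$. Suppose that $b\to0$, $nb\to\infty$ and $nb^5$ is unbounded. Then there are i.i.d. variables $\varepsilon_i$ with a continuous density such that the model*
$$\zeta_i(s)=(s-\tfrac12)^2+\varepsilon_i$$
*satisfies all the assumptions on the process in [1, Theorem 1], but (2) fails.*

*Proof.* Pass to a subsequence along which $b$ decreases strictly and $\lambda:=\sqrt N\,b^2$ increases to infinity. Under the density $K$, the variable $u^2$ is nonconstant with mean $\mu$. So there is $\gamma>0$ with
$$\kappa:=\int_{u^2\le\mu-3\gamma}K(u)\,du>0.$$
By linear interpolation, choose a continuous nondecreasing $h$ that vanishes on $(-\infty,0]$ and satisfies $h(\gamma b^2)=\lambda^{-1/3}$ along the subsequence. Put $H(x)=\int_0^xh\ge0$. Give $\varepsilon_0$ a continuous density such that
$$\mathbb P(\varepsilon_0\le x)=\alpha+x+H(x)\quad\text{for $x$ near }0.$$

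Every quantile curve is a translate of $(s-\frac12)^2$, and $\zeta_i(s)$ is $1$-Lipschitz in $s$. Also $\delta\equiv0$, $f_0=1$ and $\sigma^2=\alpha(1-\alpha)$. So all the assumptions hold. Moreover $q=\ell_i=0$ and $X_i=b^2u_i^2+\varepsilon_i$.

For a deterministic $a=O(b^2)$, put $U(a)=N^{-1}\sum_iK_iz_i\psi(X_i-a)$. The summands are independent and bounded, and for large $n$
$$E\psi(X_i-a)=b^2u_i^2-a-H(a-b^2u_i^2).$$
The Riemann sums of $K$ and $u^2K$ have error $O(1/N)$, and $u_{n-i}=-u_i$. Hence the two coordinates of $U(a)$ satisfy
$$U_1(a)=\mu b^2-a-\frac1N\sum_iK_iH(a-b^2u_i^2)+O_P(N^{-1/2}),\qquad U_2(a)=O_P(N^{-1/2}).\tag{10}$$

Suppose that (2) holds. Since $T/N=U_1(0)$, we get $\hat Q=\mu b^2+O_P(N^{-1/2})$. Now take
$$\Delta=\tfrac12\kappa\gamma b^2\lambda^{-1/3},\qquad a=\mu b^2-\Delta.$$
Since $N^{-1/2}=b^2/\lambda$, we have $N^{-1/2}=o(\Delta)$ and $b^2N^{-1/2}=o(\Delta^2)$. In particular $\hat Q-a=\Delta+o_P(\Delta)$.

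If $u_i^2\le\mu-3\gamma$ and $n$ is large, then
$$H(a-b^2u_i^2)\ge H(2\gamma b^2)\ge\gamma b^2\lambda^{-1/3}.$$
So the average of the $H$ terms in (10) is at least $(2+o(1))\Delta$, and $U_1(a)\le-\Delta+o_P(\Delta)$.

The proof of part (a) gives $r\hat\theta_2=O_P(r)=O_P(b^2)$. Condition 1 at $\theta=(a/r,0)$, multiplied by $r^2$, now reads
$$0\le(\hat Q-a)\,U_1(a)+r\hat\theta_2\,U_2(a)\le-\Delta^2+o_P(\Delta^2).$$
This is a contradiction. ∎

**Proposition 3.** *Under (H) alone, there are constants $c_n=o(\sqrt N+Nb^2)$ such that*
$$Nf_0(\hat Q-q)-T=c_n+o_P(\sqrt N).$$

*Proof.* The function $a\mapsto E[\rho(X_i-a)-\rho(X_i)]$ has derivative $F(i/n,a)-\alpha$, so it tends to $+\infty$ as $|a|\to\infty$. By (5), the $z_i$ with $K_i>0$ span $\mathbb R^2$ for large $n$. Hence $E[L(\theta)-L(0)]$ has a minimiser $\theta^*$. Its gradient is $-Nf_0r^2ES(\theta)$, so $ES(\theta^*)=0$.

Taking expectations in (6) gives $(\theta^*-\theta)\cdot ES(\theta)\ge0$. Lemma 2, applied to the deterministic map $ES$, yields $\theta^*=EW+o(1)=O(1)$.

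Now repeat part (a), centring at the line $\ell_i^*=\ell_i+r\theta^*\cdot z_i$ in place of $\ell_i$ and scaling by $N^{-1/2}$ in place of $r$. Conditions 1 and 2 are checked exactly as before, since $\max_i|\ell_i^*-q|\to0$. Condition 3 follows from Lemma 1, because the new $W$ has mean zero. We obtain
$$Nf_0(\hat Q-q-r\theta_1^*)=T^*+o_P(\sqrt N),\qquad T^*=\sum_iK_i\psi(X_i-\ell_i^*),\quad ET^*=0.$$
By (7) and Lemma 1, $T^*=T-ET+o_P(\sqrt N)$. So the claim holds with $c_n=Nf_0r(\theta_1^*-EW_1)=o(Nr)$. ∎
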